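\documentclass{article}

\usepackage[english]{babel}
\usepackage[a4paper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{subsection}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfU}{\mathbf{U}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\QSym}{\mathrm{QSym}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
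\newcommand{\Gsc}{G^{\mathrm{sc}}}

\title{Serre's Injectivity Question for Smooth Group Schemes\\ over Rings of Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cG$ be a smooth affine group scheme with connected fibres over the ring of integers of a number field. Assuming that its generic fibre is indefinite, which is automatic if the field has a complex place, we prove that a $\cG$-torsor with integral points over extensions of coprime degrees has an integral point. The fibres need not be reductive and the extensions may be wildly ramified. The same holds over global function fields when the generic fibre is reductive. The main step is a norm principle for integral points of smooth group schemes, which we obtain from the structure of the ring of quasisymmetric functions. We also construct norm maps between class groups in the case of bad reduction. For indefinite hermitian lattices over orders in which $2$ is invertible, we prove the corresponding descent theorem when the unitary group is connected, and show that it can fail otherwise.
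\end{abstract}

\section{Introduction}

Let $G$ be a smooth connected affine algebraic group over a field. Serre asked in \cite[\S\,2.4, Question 2]{Se95} whether a $G$-torsor must be trivial if it becomes trivial over several finite extensions whose degrees have no common divisor. Model results of this kind are the odd degree theorems of Springer \cite{Sp52} for quadratic forms and of Bayer-Fluckiger and Lenstra \cite{BFL90} for hermitian forms. Over number fields the answer is positive, by Sansuc \cite[Corollaire 4.8]{Sa81} together with the Hasse principle for simply connected groups. Over general fields, many classical groups are treated in \cite{Bl11}, \cite{Bh16} and \cite{Sc26}.

Over rings of integers the problem has been studied for particular structures. Jacobinski \cite{Ja68} considered lattices over orders. For indefinite quadratic lattices, work of Earnest and Hsia \cite{EH77} led to a conjecture of Xu \cite{Xu99} on descent in odd degree, which was proved by He \cite{He23}. Hu, Liu and Xu \cite{HLX24} obtained such a theorem for isotropic lattices of rank at least $3$ over Dedekind domains containing $1/2$. These results on quadratic lattices depend on explicit knowledge of local integral spinor norms.

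For general group schemes, what one needs is a norm map between class groups. Such maps were constructed for reductive group schemes by Thang \cite{Th15}, Demarche \cite[Th\'eor\`eme 4.6]{Dem11} and Gonz\'alez-Avil\'es \cite[Corollary 3.14]{GA13}. They also exist for commutative group schemes (see \cite{GA18}). The case of non-reductive fibres, which is expressly left aside in \cite[\S\,1]{GA13}, has to our knowledge remained open in general. It cannot be avoided when the generic fibre has bad reduction or when a level structure is imposed.

\medskip

Here we treat smooth group schemes with no condition of good reduction. Let $K$ be a global field, let $\Sigma$ be a nonempty finite set of places containing the archimedean ones, and let $R$ be the ring of $\Sigma$-integers. By a \emph{coprime family} we mean finite extensions $L_1,\dots,L_r$ of $K$ with $\gcd_i[L_i:K]=1$. We write $S_i$ for the integral closure of $R$ in $L_i$.

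\begin{ques}\label{question}
Let $\cG$ be a smooth affine group scheme over $R$ with connected generic fibre $G$, and let $X$ be a $\cG$-torsor. Suppose that $X(S_i)\neq\emptyset$ for all members of a coprime family. Does $X$ have an $R$-point?
\end{ques}

In positive characteristic we assume that $G$ is reductive. Let $\Gsc$ be the simply connected cover of the derived group of the maximal reductive quotient of $G$. We call $G$ \emph{indefinite} if $\prod_{v\in\Sigma}H_1(K_v)$ is non-compact for every almost $K$-simple factor $H_1$ of $\Gsc$. We say that $\cG$ has \emph{split components} if the component group of each closed fibre is constant, as it is when the fibres are connected.

\begin{thm}\label{main}
If $G$ is indefinite and $\cG$ has split components, then the answer to Question \ref{question} is yes.
\end{thm}

\begin{coro}\label{iff}
The following are equivalent:
\begin{enumerate}
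\item[(1)] The field $K$ has a complex place.
\item[(2)] For every smooth affine $R$-group scheme $\cG$ with connected fibres and every coprime family, the map $H^1(R,\cG)\to\prod_iH^1(S_i,\cG)$ is injective.
\end{enumerate}
\end{coro}

\begin{remark}
(1) Theorem \ref{main} applies, for instance, to parahoric group schemes of any type, and to the group schemes obtained from them by requiring the reduction at finitely many primes to lie in given smooth connected subgroups.

(2) Both of its hypotheses are needed; see Examples \ref{definite} and \ref{components}. In the second example $R=\mathbb Z$, $G=\PGL_2$, and only one fibre is disconnected.

(3) Smoothness is used in an essential way. In particular, we do not recover the results of \cite{He23}, where the groups involved need not be smooth at dyadic primes.
\end{remark}

The method also covers unitary groups of lattices, whose components need not be split. Let $A$ be a separable $K$-algebra with a $K$-linear involution, and let $\mathcal O\subseteq A$ be an $R$-order. A \emph{hermitian $\mathcal O$-lattice} is a finitely generated $R$-torsion-free right $\mathcal O$-module $M$ with a non-degenerate hermitian or skew-hermitian form on the $A$-module $K\otimes_RM$. It need not be projective or unimodular.

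\begin{thm}\label{hermitian}
Suppose that $2\in R^\times$. Let $M$ and $M'$ be hermitian $\mathcal O$-lattices which become isometric over each ring $S_i$ of a coprime family. If the unitary group of $K\otimes_RM$ is connected and indefinite, then $M$ and $M'$ are isometric.
\end{thm}

This is false when the unitary group is the split group $\mathrm O_3$, even for unimodular forms (Example \ref{BL}). Thus the odd degree theorem for isotropic quadratic lattices does not extend to forms over orders.

\medskip

The reduction of descent to a norm principle for local integral points is the one used for spinor genera in \cite{Xu99}, \cite{He23} and \cite{HLX24}. In place of the spinor norm we have a homomorphism $\nu$ from a central extension of $G$ to a torus. Given an integral point $g$ over an extension of a local field, we must find an integral point over the ground field on which $\nu$ takes the value $N(\nu(g))$. The product of the conjugates of $g$ has this value, but it is not rational, because the factors do not commute.

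The difficulty is that smooth models have no classification from which the values of $\nu$ could be read off. For unramified extensions, Lang's theorem allows one to conjugate the product to a rational point. For totally ramified extensions we pass a formal curve $\delta(t)$ through the point. The ordered product $\delta(x_1)\delta(x_2)\cdots$ is not symmetric in the variables, but it is \emph{quasisymmetric}. By a theorem of Hazewinkel \cite{Haz10}, the ring of quasisymmetric functions retracts over $\mathbb Z$ onto the ring of symmetric functions. We apply this retraction and then evaluate at the conjugates of a uniformizer.

\medskip

In \S\,\ref{sec2} we answer the local form of Question \ref{question}. The local norm principles, Theorems \ref{NP} and \ref{NPunitary}, occupy \S\,\ref{sec3}. In \S\,\ref{sec4} we describe class groups in terms of a torus. In \S\,\ref{sec5} we construct their norm maps (Theorem \ref{classnorm}), prove the results stated above, and give the examples.

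\bigskip

\noindent{\bf Notation and terminology.} Torsors are right torsors for the fppf topology. The component group of a smooth algebraic group $H$ over a field is the finite \'etale group $\pi_0(H)$. Weil restriction is written $\Res$. A torus over a field $F$ is \emph{quasi-trivial} if it is a product of tori $\Res_{F_1/F}\mathbb G_m$ with $F_1/F$ finite separable.

For a torus $T$ over $F$ and a finite extension $E/F$, separable or not, there is a norm homomorphism $N_{E/F}:\Res_{E/F}T_E\to T$. If $F'/F$ splits $T$, then
\[
\chi(N_{E/F}(y))=N_{E\otimes_FF'/F'}(\chi(y))\qquad\text{for all }y\in T(E),\ \chi\in X^*(T).
\]
The norm is functorial in $T$ and transitive in towers, and on $T(F)$ it is the $[E:F]$-th power.

\section{Some consequences of Lang's theorem}\label{sec2}

In this section $R$ is a complete discrete valuation ring with fraction field $F$, uniformizer $\pi$ and finite residue field $\kappa$, and $\cG$ is a smooth affine $R$-group scheme. Let $\breve F$ be the completion of the maximal unramified extension of $F$, with ring of integers $\breve R$ and Frobenius automorphism $\sigma$.

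\subsection{Torsors in the local case}

Lang's theorem \cite{La56} says that $h\mapsto h^{-1}\sigma(h)$ is surjective on the $\bar\kappa$-points of a smooth connected $\kappa$-group. Hence every torsor under such a group has a $\kappa$-point. The integral version is due to Greenberg \cite{Gr63}.

\begin{lemma}\label{lang}
If the reduction of $g\in\cG(\breve R)$ lies in the identity component of $\cG_{\bar\kappa}$, then $g=h^{-1}\sigma(h)$ for some $h\in\cG(\breve R)$.
\end{lemma}
\begin{proof}
Lang's theorem and smoothness give $h_1$ with $h_1g\sigma(h_1)^{-1}\equiv1\pmod\pi$. For $j\geq1$, the kernel of $\cG(\breve R/\pi^{j+1})\to\cG(\breve R/\pi^j)$ is $\mathrm{Lie}(\cG_\kappa)\otimes\bar\kappa$, on which $1-\sigma$ is surjective. So a solution $h_j$ of $hg\sigma(h)^{-1}\equiv1\pmod{\pi^j}$ can be improved to a solution $h_{j+1}$ modulo $\pi^{j+1}$ with $h_{j+1}\equiv h_j\pmod{\pi^j}$. Take the limit.
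\end{proof}

\begin{prop}\label{localtorsor}
Assume that $\pi_0(\cG_\kappa)$ is constant or commutative. Let $X$ be a $\cG$-torsor having points over the rings of integers of finite extensions of $F$ whose residue degrees $f_j$ satisfy $\gcd_jf_j=1$. Then $X(R)\neq\emptyset$.
\end{prop}
\begin{proof}
Let $Y$ be the set of connected components of $X_{\bar\kappa}$. It is a torsor under $\pi_0(\cG_\kappa)$, and each $\sigma^{f_j}$ has a fixed point on it.

If $\pi_0(\cG_\kappa)$ is constant, then $\sigma$ commutes with its transitive action on $Y$. So every $\sigma^{f_j}$ acts trivially on $Y$, and hence so does $\sigma$. If $\pi_0(\cG_\kappa)$ is commutative, restriction and corestriction show that the class of $Y$ in $H^1(\kappa,\pi_0(\cG_\kappa))$ is killed by every $f_j$, so it vanishes.

In both cases $X_\kappa$ has a geometrically connected component. This is a torsor under the identity component of $\cG_\kappa$. It has a $\kappa$-point, which lifts to $R$ by Hensel's lemma.
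\end{proof}

\subsection{Components of unitary groups}

Let $\Lambda$ be an $R$-algebra, finite and locally free as a module, with an $R$-linear involution $*$. Its unitary group scheme is given by $\bfU(\Lambda)(B)=\{u\in B\otimes_R\Lambda\mid u^*u=1\}$.

\begin{lemma}\label{unitary}
Suppose that $2\in R^\times$, and let $\cG=\bfU(\Lambda)$.
\begin{enumerate}
\item[(1)] The group scheme $\cG$ is smooth and $\pi_0(\cG_\kappa)$ is commutative.
\item[(2)] Let $S/R$ be a finite unramified extension with residue field $\kappa_S$. Then $\pi_0(\cG_\kappa)(\kappa_S)$ is generated by the images of elements $u\in\cG(S)$ for which the conjugates $\sigma^j(u)$ commute with one another.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $u^*u=1+i$, where $i$ lies in a $*$-stable ideal of square zero, then $u(1-i/2)$ is unitary. So unitary elements lift modulo nilpotent $*$-stable ideals. This proves smoothness.

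Let $\bar\Lambda$ be the quotient of $\Lambda/\pi\Lambda$ by its radical. The same lifting shows that $\cG_\kappa\to\bfU(\bar\Lambda)$ is surjective. Its kernel is connected, since $j\mapsto(1+j)(1-j)^{-1}$ identifies it with the space of skew elements of the radical. Each pair of simple factors of $\bar\Lambda$ exchanged by $*$ contributes a connected group to $\bfU(\bar\Lambda)$, as does each factor of unitary or symplectic type. If $\mathrm M_{n_i}(\kappa_i)$ are the factors of orthogonal type, the determinants therefore give
\[
\pi_0(\cG_\kappa)\cong\prod_i\Res_{\kappa_i/\kappa}\mu_2 .
\]

(2) Fix $i$. Choose a self-adjoint idempotent $e\in\mathrm M_{n_i}(\kappa_i)$ of rank one and a generator $\alpha$ of $\kappa_i^\times$. Lift $\alpha e\in\bar\Lambda$ to an element $s=s^*$ of $\Lambda$. The ring $C=R[s]$ is commutative, $*$ is trivial on it, and its image in $\bar\Lambda$ contains $\kappa_ie$.

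Every element of $\mu_2(\kappa_S\otimes_\kappa\kappa_i)$ has the form $1-2\bar\epsilon$ with $\bar\epsilon$ idempotent. Since $S\otimes_RC$ is a product of complete local rings, $\bar\epsilon e$ lifts to an idempotent $\epsilon\in S\otimes_RC$. Then $u=1-2\epsilon$ is unitary. Its image in $\pi_0(\cG_\kappa)(\kappa_S)$ is $1-2\bar\epsilon$ in the $i$-th factor and $1$ in the others. All its conjugates lie in the commutative ring $S\otimes_RC$.
\end{proof}

\section{Local norm principles for integral points}\label{sec3}

Let $R$ be a complete discrete valuation ring with fraction field $F$, uniformizer $\pi$ and residue field $\kappa$. Until \S\,\ref{sec3.3} the field $\kappa$ is arbitrary. Let $\cG$ be a smooth affine $R$-group scheme with generic fibre $G$.

\subsection{Central extensions and homomorphisms to tori}\label{sec3.1}

We fix a central extension of $F$-groups and a homomorphism to an $F$-torus
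\begin{equation}\label{datum}
1\longrightarrow Z\longrightarrow G'\longrightarrow G\longrightarrow1,\qquad\nu:G'\longrightarrow T,
\end{equation}
such that $Z$ is a quasi-trivial torus and $Z\cap\ker\nu$ is finite. One may take $Z=1$ and any $\nu:G\to T$. One may also take for $G$ a special orthogonal group, for $G'$ the even Clifford group, and for $\nu$ the spinor norm. No integral models of $G'$ or $T$ are chosen.

Two properties of \eqref{datum} will be used. First, $G'\to G\times T$ has finite kernel, so it is a finite morphism. Second, let $B$ be an $F$-algebra with $\mathrm{Pic}(B\otimes_FF_1)=0$ for all finite separable $F_1/F$. Then $H^1(B,Z)=0$, so $G'(B)\to G(B)$ is surjective. This applies in particular to fields.

For a flat $R$-algebra $B$ we put
\[
\cU(B)=\{g'\in G'(B\otimes_RF)\mid\text{the image of $g'$ in $G(B\otimes_RF)$ lies in }\cG(B)\}.
\]
This is a group containing $Z(B\otimes_RF)$.

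\begin{defn}
The pair $(\cG,\nu)$ \emph{satisfies the norm principle} if
\begin{equation}\label{inclusion}
N_{E/F}\big(\nu(\cU(S))\big)\subseteq\nu(\cU(R))
\end{equation}
for every finite extension $E/F$, where $S$ is the ring of integers of $E$.
\end{defn}

\subsection{Totally ramified extensions and quasisymmetric functions}

A \emph{composition} is a finite, possibly empty, sequence $I=(i_1,\dots,i_k)$ of positive integers. The series
\[
M_I=\sum_{j_1<\dots<j_k}x_{j_1}^{i_1}\cdots x_{j_k}^{i_k}
\]
in the variables $x_1,x_2,\dots$ form a $\mathbb Z$-basis of the graded ring $\QSym$ of quasisymmetric functions. It contains the ring $\mathbb Z[e_1,e_2,\dots]$ of symmetric functions, where $e_i$ is the $i$-th elementary symmetric function.

\begin{thm}[Hazewinkel]\label{haz}
The ring $\QSym$ is a polynomial ring over $\mathbb Z$ on a set of homogeneous generators of positive degree which contains $e_1,e_2,\dots$.
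\end{thm}
\begin{proof}
This is \cite[Theorem 2.1]{Haz10}. The generators given there are the elements $\lambda^n(M_I)$, where $n\geq1$ and $I$ is a Lyndon word with coprime entries. For $I=(1)$ they are the $e_n$.
\end{proof}

We shall specialize the non-symmetric generators to zero. Hazewinkel used this device in \cite[\S\,6]{Haz05} to lift Frobenius operators to noncommutative symmetric functions.

For a commutative ring $B$, let $Q(B)$ be the ring of all formal sums $\sum_Ib_IM_I$ with $b_I\in B$. Setting $x_j=0$ for $j>m$ defines ring homomorphisms $Q(B)\to B[\![x_1,\dots,x_m]\!]$, and an element of $Q(B)$ is determined by its images for all $m$. If $R'$ is a finite free $R$-algebra, then $Q(R')=R'\otimes_RQ(R)$.

\begin{lemma}\label{rho}
Let $P=t^n-a_1t^{n-1}+\dots+(-1)^na_n$ with all $a_i\in\pi R$. There is an $R$-algebra homomorphism $\rho:Q(R)\to R$ such that, for every finite free commutative $R$-algebra $R'$ and every $u\in1+tR'[\![t]\!]$,
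\[
(\mathrm{id}_{R'}\otimes\rho)\Big(\prod_{j\geq1}u(x_j)\Big)=N_{(R'[t]/(P))/R'}(u\bmod P).
\]
\end{lemma}
\begin{proof}
By Theorem \ref{haz} there is a ring homomorphism $\QSym\to R$ sending $e_i$ to $a_i$ for $i\leq n$ and all other generators to $0$. It maps the part of degree $d$ into $\pi^{\lceil d/n\rceil}R$. As $R$ is complete, it extends to $\rho:Q(R)\to R$.

Each homogeneous component of $\prod_ju(x_j)$ is symmetric, hence a polynomial in the $e_i$. On symmetric functions, setting $e_i=0$ for $i>n$ amounts to setting $x_j=0$ for $j>n$. So the left-hand side is obtained by writing $u(x_1)\cdots u(x_n)$ in terms of $e_1,\dots,e_n$ and substituting $a_1,\dots,a_n$. For a polynomial $u$ this is the usual expression of the norm as a resultant. The general case follows by continuity, since $R'[\![t]\!]/(P)=R'[t]/(P)$ and $t$ is topologically nilpotent in this ring.
\end{proof}

\begin{prop}\label{ramified}
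Let $S=R[t]/(P)$ with $P$ an Eisenstein polynomial, and let $E$ be its fraction field. Then \eqref{inclusion} holds.
\end{prop}
\begin{proof}
Write $\varpi\in S$ for the class of $t$. Let $g'\in\cU(S)$, with image $g\in\cG(S)$.

\medskip
\noindent{\bf Step 1.} \emph{A formal curve through the point.}

We have $S=R[\![t]\!]/(P)$, and $R[\![t]\!]$ is $P$-adically complete. Since $\cG$ is smooth, $g$ lifts to $\gamma\in\cG(R[\![t]\!])$. Put $B=R[\![t]\!][1/\pi]$. For a finite separable extension $F_1/F$ with ring of integers $R_1$, the ring $B\otimes_FF_1=R_1[\![t]\!][1/\pi]$ is factorial. So $\gamma$ lifts to $\gamma'\in G'(B)$.

Put $a=\gamma'(0)\in\cU(R)$ and $\delta=a^{-1}\gamma'\in\cU(R[\![t]\!])$. Then
\[
\delta(0)=1\qquad\text{and}\qquad g'=z\,a\,\delta(\varpi)\quad\text{for some }z\in Z(E).
\]
Both $N_{E/F}(\nu(z))=\nu(N_{E/F}(z))$ and $N_{E/F}(\nu(a))=\nu(a^{[E:F]})$ belong to $\nu(\cU(R))$. It remains to treat $\delta(\varpi)$.

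Let $F'/F$ be a finite Galois extension splitting $T$, with ring of integers $R'$ and uniformizer $\pi'$. For $\chi\in X^*(T)$, the series $u_\chi=\chi(\nu(\delta))$ is a unit of $R'[\![t]\!][1/\pi']$ with constant term $1$. Since $\pi'$ is prime in $R'[\![t]\!]$, every unit of $R'[\![t]\!][1/\pi']$ is a power of $\pi'$ times a unit of $R'[\![t]\!]$. Therefore
\begin{equation}\label{uchi}
u_\chi\in1+tR'[\![t]\!].
\end{equation}

\medskip
\noindent{\bf Step 2.} \emph{A uniform bound on denominators.}

For $m\geq1$ consider the ordered product
\[
\delta_m=\delta(x_1)\delta(x_2)\cdots\delta(x_m)\in\cU(R[\![x_1,\dots,x_m]\!]).
\]
We claim that for each regular function $f\in F[G']$ there is an integer $c$, independent of $m$, such that $\pi^cf(\delta_m)\in R[\![x_1,\dots,x_m]\!]$.

Let $D$ be the $R'$-subalgebra of $F'[G']$ generated by the coordinate ring $R[\cG]$ and the functions $\chi\circ\nu$. Then $D[1/\pi]$ is the image of $F'[G\times T]$. As $G'\to G\times T$ is finite, $\pi^cf$ is integral over $D$ for some $c$. Evaluation at $\delta_m$ maps $R[\cG]$ into $R[\![x_1,\dots,x_m]\!]$, and it maps $\chi\circ\nu$ to $u_\chi(x_1)\cdots u_\chi(x_m)$. By \eqref{uchi} it thus maps $D$ into $R'[\![x_1,\dots,x_m]\!]$. Hence $\pi^cf(\delta_m)$ is integral over the normal domain $R[\![x_1,\dots,x_m]\!]$. It lies in the fraction field of this domain, and the claim follows.

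\medskip
\noindent{\bf Step 3.} \emph{The infinite product.}

Define linear forms $\ell_i:F[G']\to F$ by $f(\delta)=\sum_{i\geq0}\ell_i(f)t^i$. The coefficient of $x_1^{i_1}\cdots x_m^{i_m}$ in $f(\delta_m)$ is $(\ell_{i_1}\star\dots\star\ell_{i_m})(f)$, where $\star$ is the convolution product defined by the group law of $G'$. Because $\delta(0)=1$, the form $\ell_0$ is the unit for $\star$. So this coefficient depends only on the sequence of nonzero exponents. In other words, the element
\[
\Delta(f)=\sum_{I=(i_1,\dots,i_k)}(\ell_{i_1}\star\dots\star\ell_{i_k})(f)\,M_I\ \in\ Q(F)
\]
has image $f(\delta_m)$ in $F[\![x_1,\dots,x_m]\!]$ for every $m$.

It follows that $\Delta$ is a homomorphism of $F$-algebras and that $\Delta(R[\cG])\subseteq Q(R)$. By Step 2 it takes values in $Q(R)[1/\pi]$. After extension of scalars to $F'$ it sends $\chi\circ\nu$ to $\prod_{j\geq1}u_\chi(x_j)$.

\medskip
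\noindent{\bf Step 4.} \emph{Specialization.}

Extend the map $\rho$ of Lemma \ref{rho} to $Q(R)[1/\pi]\to F$. The homomorphism $\rho\circ\Delta:F[G']\to F$ is a point $y\in G'(F)$. It maps $R[\cG]$ into $R$, so $y\in\cU(R)$. For every $\chi\in X^*(T)$, Lemma \ref{rho} gives
\[
\chi(\nu(y))=N_{E\otimes_FF'/F'}(u_\chi\bmod P)=\chi\big(N_{E/F}(\nu(\delta(\varpi)))\big).
\]
Hence $N_{E/F}(\nu(\delta(\varpi)))=\nu(y)$.
\end{proof}

\subsection{Arbitrary extensions of local fields}\label{sec3.3}

From now on $\kappa$ is finite. The unramified case is an instance of Shintani's norm construction \cite{Sh76}.

\begin{prop}\label{unramified}
Let $E/F$ be unramified, with ring of integers $S$. Let $g'\in\cU(S)$, and assume that its image $g\in\cG(S)$ reduces into the identity component. Then $N_{E/F}(\nu(g'))\in\nu(\cU(R))$.
\end{prop}
\begin{proof}
Let $n=[E:F]$ and $b=g'\sigma(g')\cdots\sigma^{n-1}(g')$. Then $\nu(b)=N_{E/F}(\nu(g'))$. Since $\sigma^n(g')=g'$, we also have $\sigma(b)=g'^{-1}bg'$.

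By Lemma \ref{lang} we can write $g=h^{-1}\sigma(h)$ with $h\in\cG(\breve R)$. Lift $h$ to $h'\in G'(\breve F)$. Then $\sigma(h')=zh'g'$ for some $z\in Z(\breve F)$. As $z$ is central, the element $y=h'bh'^{-1}\in\cU(\breve R)$ satisfies
\[
\sigma(y)=(h'g')(g'^{-1}bg')(h'g')^{-1}=y.
\]
So $y\in\cU(R)$, and $\nu(y)=\nu(b)$.
\end{proof}

\begin{thm}\label{NP}
Let $\cG$ be a smooth affine group scheme over a complete discrete valuation ring with finite residue field $\kappa$. If $\pi_0(\cG_\kappa)$ is constant, then $(\cG,\nu)$ satisfies the norm principle for every choice of \eqref{datum}.
\end{thm}
\begin{proof}
Every finite extension of $F$ is an unramified extension followed by one given by an Eisenstein polynomial. By Proposition \ref{ramified} and the transitivity of norms, we may assume that $E/F$ is unramified.

Let $g'\in\cU(S)$. Every geometric component of $\cG_\kappa$ is defined over $\kappa$, so by Lang's theorem and Hensel's lemma it contains the reduction of an $R$-point. Hence there is $a\in\cU(R)$ such that Proposition \ref{unramified} applies to $a^{-1}g'$. Since $N_{E/F}(\nu(a))=\nu(a^{[E:F]})$, the result follows.
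\end{proof}

\begin{thm}\label{NPunitary}
Let $\cG=\bfU(\Lambda)$ be as in Lemma \ref{unitary}, and take $G'=G$. Then $(\cG,\nu)$ satisfies the norm principle for every homomorphism $\nu$ from $G$ to a torus.
\end{thm}
\begin{proof}
Again we may assume that $E/F$ is unramified, say of degree $n$. By Lemma \ref{unitary}\,(2), the group $\cG(S)$ is generated by elements covered by Proposition \ref{unramified} and by elements $u$ with commuting conjugates. For such a $u$, the product $u\sigma(u)\cdots\sigma^{n-1}(u)$ lies in $\cG(R)$, and its image under $\nu$ is $N_{E/F}(\nu(u))$.
\end{proof}

\section{Global theory of torsors and class groups}\label{sec4}

We return to the global field $K$ and its ring of $\Sigma$-integers $R$. Let $\cG$ be a smooth affine $R$-group scheme whose generic fibre $G$ is connected, and reductive if $\mathrm{char}(K)>0$. The results of this section are known. We include the short proofs in the form that we need.

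\subsection{$z$-extensions and rational points}

A \emph{$z$-extension} of $G$ is a datum \eqref{datum} over $K$ in which $\nu$ is surjective and $H=\ker\nu$ is an extension of $\Gsc$ by the unipotent radical of $G$.

Such a datum exists. If $G$ is reductive with radical $C$, let $\mu$ be the kernel of the central isogeny $\Gsc\times C\to G$. Embed $\mu$ in a quasi-trivial torus $Z$, and put $G'=(\Gsc\times C\times Z)/\mu$. Then $\Gsc$ embeds as the derived group of $G'$, and we set $T=G'/\Gsc$. In general, pull back a $z$-extension of the maximal reductive quotient. We fix one for the rest of the discussion.

Let $\bfA$ be the ring of ad\`eles of $K$ away from $\Sigma$, and let $\widehat R=\prod_{v\notin\Sigma}R_v$. We rely on the following theorems.
\begin{enumerate}
\item[(a)] $H^1(K_v,H)=1$ for non-archimedean $v$ (\cite[Theorem 6.4]{PR94}, \cite[4.7]{BT87}).
\item[(b)] The map $H^1(K,H)\to\prod_{v\text{ real}}H^1(K_v,H)$ is injective (\cite[Theorem 6.6]{PR94}, \cite[Satz A]{Har75}).
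\item[(c)] If $G$ is indefinite, then $H(K)$ is dense in $H(\bfA)$ (\cite[Theorem 7.12]{PR94}, \cite[Theorem A]{Pr77}).
\item[(d)] $T(K)$ is dense in $\prod_{v\text{ real}}T(K_v)$ (\cite[Theorem 7.7]{PR94}).
\end{enumerate}
Statements (a)--(c) pass from $\Gsc$ to $H$ because, in characteristic zero, $H$ is a semidirect product of $\Gsc$ and a unipotent group. Unipotent groups in characteristic zero have trivial $H^1$ and satisfy strong approximation.

For number fields, the two parts of the next lemma go back to Deligne \cite[\S\,2.4]{Del79} and Sansuc \cite{Sa81} respectively.

\begin{lemma}\label{rational}
\begin{enumerate}
\item[(1)] For every finite extension $L/K$ we have $N_{L/K}(\nu(G'(L)))\subseteq\nu(G'(K))$.
\item[(2)] A class $\xi\in H^1(K,G)$ which is trivial over each member of a coprime family is trivial.
\end{enumerate}
\end{lemma}
\begin{proof}
For $y\in T(K)$, let $\partial(y)\in H^1(K,H)$ be the class of the torsor $\nu^{-1}(y)$. It depends only on $y$ modulo $\nu(G'(K))$, and it is trivial exactly when $y\in\nu(G'(K))$. The same holds over $K_v$, where $\nu(G'(K_v))$ is open in $T(K_v)$ since $\nu$ is smooth.

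(1) Let $y=N_{L/K}(\nu(g'))$ and let $v$ be real. In $T(K_v)$ we have $y=\prod_{w|v}N_{L_w/K_v}(\nu(g'))$. The factors with $w$ real lie in $\nu(G'(K_v))$. Those with $w$ complex lie in the identity component of $T(K_v)$, hence also in this open subgroup. By (b), $\partial(y)$ is trivial.

(2) A cohomology class of a torus which dies over $L_i$ is killed by $[L_i:K]$. So the image of $\xi$ in $H^2(K,Z)$ vanishes, and $\xi$ lifts to $\xi'\in H^1(K,G')$. Since $H^1(L_i,Z)=0$, the class $\xi'$ dies over each $L_i$. Its image in $H^1(K,T)$ therefore vanishes, and $\xi'$ comes from some $\eta\in H^1(K,H)$.

Some $L_i$ has odd degree, so it has a real place above each real place $v$ of $K$. Thus $\xi'$ is trivial over $K_v$, and $\eta_v=\partial(y_v)$ for some $y_v\in T(K_v)$. By (d) there is $y\in T(K)$ such that $\partial(y)$ and $\eta$ agree at all real places. By (b) we get $\eta=\partial(y)$. Hence $\xi'$ and $\xi$ are trivial.
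\end{proof}

\subsection{Class groups}\label{sec4.2}

The \emph{class set} of $\cG$ is $\Cl(\cG)=G(K)\backslash G(\bfA)/\cG(\widehat R)$.

Away from finitely many places, $G'$ and $T$ extend to smooth group schemes $\cG'$ and $\mathcal T$, in such a way that $\cG'\to\cG$ and $\cG'\to\mathcal T$ are smooth and surjective, with kernels having connected fibres. By Lang's theorem and Hensel's lemma,
\begin{equation}\label{almostall}
\cG'(R_v)\to\cG(R_v)\quad\text{and}\quad\cG'(R_v)\to\mathcal T(R_v)\quad\text{are surjective for almost all }v.
\end{equation}
Hence $G'(\bfA)\to G(\bfA)$ is surjective, and by (a) so is $G'(\bfA)\to T(\bfA)$.

Let $\cU(\widehat R)\subseteq G'(\bfA)$ be the inverse image of $\cG(\widehat R)$. It is an open subgroup containing $Z(\bfA)$. So $\nu$ induces a surjective homomorphism
\[
\theta:G(\bfA)\longrightarrow T(\bfA)\big/\nu(G'(K))\,\nu(\cU(\widehat R)).
\]

\begin{lemma}[{cf. \cite[\S\,8.2]{PR94}, \cite[\S\,4]{Dem11}}]\label{classgroup}
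If $G$ is indefinite, then the fibres of $\theta$ are the double cosets in $\Cl(\cG)$. Thus multiplication in $G(\bfA)$ makes $\Cl(\cG)$ an abelian group, isomorphic to the target of $\theta$.
\end{lemma}
\begin{proof}
The map $\theta$ is trivial on $G(K)$ and on $\cG(\widehat R)$. Suppose that $\theta(g_1)=\theta(g_2)$, and choose lifts $g_1',g_2'\in G'(\bfA)$. After multiplying $g_1'$ by an element of $G'(K)$ on the left and one of $\cU(\widehat R)$ on the right, we may assume that $g_2'g_1'^{-1}\in H(\bfA)$. By (c),
\[
H(\bfA)=H(K)\cdot\big(H(\bfA)\cap g_1'\,\cU(\widehat R)\,g_1'^{-1}\big).
\]
So $g_2'\in H(K)\,g_1'\,\cU(\widehat R)$.
\end{proof}

Indefiniteness is preserved by finite extensions $L/K$, with $\Sigma$ replaced by the set of places above it. Indeed, each almost $K$-simple factor of $\Gsc$ is $\Res_{K_1/K}H_2$ with $H_2$ absolutely almost simple. The condition says that $H_2$ is isotropic at some place of $K_1$ above $\Sigma$, and this persists over every factor of $K_1\otimes_KL$.

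\section{Proofs of the main results and counterexamples}\label{sec5}

We keep the notation of \S\,\ref{sec4}.

\subsection{Norm maps between class groups}

Let $L/K$ be a finite extension, and let $S$ be the integral closure of $R$ in $L$. We consider the condition
\begin{enumerate}
\item[(N)] for every $v\notin\Sigma$, the pair $(\cG_{R_v},\nu)$ satisfies the norm principle.
\end{enumerate}
By Theorem \ref{NP}, it holds whenever $\cG$ has split components.

\begin{prop}\label{adelic}
If {\rm(N)} holds, then $N_{L/K}(\nu(\cU(\widehat S)))\subseteq\nu(\cU(\widehat R))$.
\end{prop}
\begin{proof}
Let $u=(u_w)\in\cU(\widehat S)$ and $y=N_{L/K}(\nu(u))\in T(\bfA)$. Then $y_v=\prod_{w|v}N_{L_w/K_v}(\nu(u_w))$. By (N) we have $y_v=\nu(k_v)$ for some $k_v\in\cU(R_v)$. For almost all $v$ the element $y_v$ lies in $\mathcal T(R_v)$, and then \eqref{almostall} allows us to choose $k_v\in\cG'(R_v)$. So $(k_v)$ is an element of $\cU(\widehat R)$ with image $y$.
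\end{proof}

\begin{thm}\label{classnorm}
Assume that $G$ is indefinite and that $\cG$ has split components, or more generally that {\rm(N)} holds. Then the norm on $T$ induces a homomorphism
\[
N_{L/K}:\Cl(\cG_S)\longrightarrow\Cl(\cG).
\]
Its composite with the natural map $\Cl(\cG)\to\Cl(\cG_S)$ is the $[L:K]$-th power. In particular, the kernel of the natural map is killed by $[L:K]$.
\end{thm}
\begin{proof}
Use Lemma \ref{classgroup} over $K$ and over $L$. By Lemma \ref{rational}\,(1) and Proposition \ref{adelic}, the norm $T(L\otimes_K\bfA)\to T(\bfA)$ passes to the quotients. On $T(\bfA)$ it is the $[L:K]$-th power.
\end{proof}

\subsection{Proofs of the main results}

\begin{prop}\label{descent}
Assume that $G$ is indefinite, that {\rm(N)} holds, and that the component group of each closed fibre of $\cG$ is constant or commutative. Then the answer to Question \ref{question} is yes.
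\end{prop}
\begin{proof}
By Lemma \ref{rational}\,(2) there is a point $x\in X(K)$. For $v\notin\Sigma$ we have $[L_i:K]=\sum_{w|v}e(w|v)f(w|v)$. So the residue degrees $f(w|v)$, for all $i$ and all places $w$ of $L_i$ above $v$, have no common divisor. By Proposition \ref{localtorsor} there is a point $x_v\in X(R_v)$. We take $x_v=x$ for almost all $v$. Writing $x_v=xg_v$, we obtain $g=(g_v)\in G(\bfA)$.

A point of $X(S_i)$ can be written as $xa$ with $a\in G(L_i)$. At each place $w$ above $v$ it can also be written as $x_vk_w$ with $k_w\in\cG(S_{i,w})$. Then $g=ak^{-1}$, so the class of $g$ in $\Cl(\cG_{S_i})$ is trivial.

By Theorem \ref{classnorm}, the class of $g$ in $\Cl(\cG)$ is killed by every $[L_i:K]$, and so it is trivial. Write $g=ak$ with $a\in G(K)$ and $k\in\cG(\widehat R)$. The $K$-point $xa=x_vk_v^{-1}$ lies in $X(R_v)$ for all $v\notin\Sigma$. Since $X$ is affine, it lies in $X(R)$.
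\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{NP} gives (N), so Proposition \ref{descent} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{iff}]
Suppose that $K$ has a complex place. Then every connected affine $K$-group is indefinite. Let $Y$ and $Y'$ be $\cG$-torsors which become isomorphic over each $S_i$. The scheme $\mathrm{Isom}(Y,Y')$ is a torsor under $\mathrm{Aut}(Y)$. This group scheme is a form of $\cG$, so it is smooth and affine with connected fibres. By Theorem \ref{main}, $Y\cong Y'$. The converse is Example \ref{definite} below.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hermitian}]
Let $*$ be the adjoint involution of the separable algebra $\End_A(K\otimes_RM)$. Put
\[
\Lambda=\End_{\mathcal O}(M)\cap\End_{\mathcal O}(M)^*,\qquad\cG=\bfU(\Lambda).
\]
The formation of $\Lambda$ commutes with flat base change. So for every flat $R$-algebra $B$, the group $\cG(B)$ is the isometry group of $B\otimes_RM$.

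An isometry between $M$ and $M'$ over $S_1$ yields a cocycle in $\cG(S_1\otimes_RS_1)$, hence a $\cG$-torsor $X$. By faithfully flat descent, $X(B)$ is the set of isometries from $B\otimes_RM$ onto $B\otimes_RM'$ for every flat $B$.

The group $G$ is connected, so it has no orthogonal factor. It is therefore a product of Weil restrictions of forms of general linear and symplectic groups. Its derived group is simply connected, and we may take $G'=G$ as $z$-extension. By Lemma \ref{unitary}, $\cG$ is smooth with commutative component groups. By Theorem \ref{NPunitary}, condition (N) holds. Proposition \ref{descent} now gives $X(R)\neq\emptyset$.
\end{proof}

\subsection{Examples}

Our examples are dilatations \cite[\S\,3.2]{BLR90}. Let $\cP$ be a smooth affine $R$-group scheme, let $\fp$ be a maximal ideal with residue field $\kappa$, and let $W\subseteq\cP_\kappa$ be a smooth closed subscheme. There is a smooth affine $R$-scheme $\cP^W$ with
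\[
\cP^W(B)=\{g\in\cP(B)\mid g\bmod\fp B\in W(B/\fp B)\}\qquad\text{for all flat }R\text{-algebras }B.
\]
It agrees with $\cP$ away from $\fp$, and its fibre at $\fp$ is a bundle of affine spaces over $W$. If $\Phi\subseteq\cP_\kappa$ is a smooth subgroup and $x\in\cP(\kappa)$, then $\cP^\Phi$ is a group scheme with component group $\pi_0(\Phi)$ at $\fp$, and $\cP^{x\Phi}$ is a torsor under it.

\begin{example}\label{definite}
Suppose that $K$ has no complex place. We show that the answer to Question \ref{question} is no for some $\cG$ with connected fibres.

Choose a quaternion algebra $D$ ramified at all places of $\Sigma$. Let $\cP$ be a smooth affine model of $\SL_1(D)$ with connected fibres, for instance a parahoric one. The group $\cP(R)$ is discrete in the compact group $\prod_{v\in\Sigma}\SL_1(D)(K_v)$, so it is finite. Almost all fibres of $\cP$ are $\SL_2$. Hence for suitable $\fp$ there is an element $x\in\cP(R/\fp)$ which does not lift to $\cP(R)$. The group scheme $\cG=\cP^{\{1\}}$ has connected fibres, and its torsor $X=\cP^{\{x\}}$ has no $R$-point.

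By weak approximation, there are separable extensions $L/K$ of degrees $2$ and $3$ having a place of local degree $2$ above $\Sigma$. Such a place splits $D$. By strong approximation and smoothness, $\cP(S)\to\cP(S/\fp S)$ is then surjective. So $X(S)\neq\emptyset$ for both extensions.
\end{example}

\begin{example}\label{components}
We show that Theorems \ref{main}, \ref{NP} and \ref{classnorm} fail without the condition on components. Let $R$ be $\mathbb Z$ or $\mathbb Z[1/2]$, and let $\cP=\PGL_2$ and $\kappa=\mathbb F_{17}$. The nonzero squares in $\kappa$ are $\pm1,\pm2,\pm4,\pm8$. Let $\kappa_2=\kappa(\alpha)$ with $\alpha^2=3$. The classes of the matrices
\[
1,\qquad z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad c=\begin{pmatrix}0&\alpha\\1&0\end{pmatrix},\qquad cz=\begin{pmatrix}0&-\alpha\\1&0\end{pmatrix}
\]
form a subgroup of $\PGL_2(\kappa_2)$, in which Frobenius exchanges $c$ and $cz$. This defines an \'etale subgroup $\Phi\subseteq\cP_\kappa$ with $\Phi(\kappa)=\{1,z\}$. The element $\det z=-1$ is a square in $\kappa$. The element $\det c=-\alpha$ is not a square in $\kappa_2$, because its norm $-3$ is not a square in $\kappa$. Put
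\[
x=\mathrm{diag}(5,1)\in\PGL_2(\kappa),\qquad\cG=\cP^\Phi,\qquad X=\cP^{x\Phi}.
\]

Every element of $\PGL_2(R)$ is represented by a matrix of determinant $\pm2^k$, which is a square modulo $17$. The elements of $x\Phi(\kappa)$ have non-square determinant. So $X(R)=\emptyset$.

Let $L=\mathbb Q(\sqrt5)$. Then $S/17S\cong\kappa_2$, and $\det x$ is a square in this field. Thus $x$ comes from $\SL_2(\kappa_2)$. This group is generated by elementary matrices, so $x$ lifts to $S$. Hence $X(S)\neq\emptyset$.

Now let $L=\mathbb Q(\varepsilon)$ with $\varepsilon^3=\varepsilon+1$, the cubic field of discriminant $-23$. We have
\[
t^3-t-1\equiv(t-5)(t^2+5t+7)\pmod{17},
\]
and the quadratic factor has non-square discriminant $-3$. So $S/17S\cong\kappa\times\kappa_2$. The unit $\varepsilon$ reduces to $5$ in $\kappa$. Its image in $\kappa_2$ has norm $7$, so it is not a square. Therefore $\mathrm{diag}(\varepsilon,1)$ and the point $(x,xc)\in x\Phi(S/17S)$ have the same determinant modulo squares in $S/17S$. They differ by an element coming from $\SL_2(S/17S)$, which lifts to $\SL_2(S)$. Again $X(S)\neq\emptyset$.

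The torsor $X$ has points over $\mathbb Q$ and over every $R_v$. It therefore defines a nontrivial element of $\Cl(\cG)$ which dies in extensions of degrees $2$ and $3$. So no norm maps as in Theorem \ref{classnorm} can exist. Locally, take $G'=\mathrm{GL}_2$ and $\nu=\det$. All elements of $\nu(\cU(\mathbb Z_{17}))$ are squares, whereas the norm of the determinant of a lift of $c$ is not.
\end{example}

\begin{example}\label{BL}
We turn Example \ref{components} into a pair of unimodular hermitian forms which are not isometric over $R=\mathbb Z[1/2]$, but become isometric over a cubic and over a quadratic extension.

Let $V=\mathfrak{sl}_2(R)$ with the unimodular isotropic form $\mathrm{tr}(uv)$, and let $*$ be the adjoint involution of $\End(V)$. Conjugation identifies $\PGL_2$ with $\mathrm{SO}(V)$. Let $C\subseteq\End(V/17V)$ be the centralizer of the group scheme $\Phi$. Over $\kappa_2$, the matrices $z,c,cz$ form an orthogonal basis of eigenvectors for $\Phi$, with distinct characters. So $\kappa_2\otimes C$ is the algebra of diagonal matrices in this basis. It follows that $*$ is trivial on $C$, and that $C$ meets $\mathrm{SO}(V)_\kappa$ exactly in $\Phi$. Define
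\[
\mathcal O=\{f\in\End(V)\mid f\bmod17\in C\},\qquad M'=\{f\in\End(V)\mid f\bmod17\in xC\}.
\]
Give the right $\mathcal O$-modules $M=\mathcal O$ and $M'$ the $\mathcal O$-valued hermitian form $(f,f')\mapsto f^*f'$. Since $x$ lifts to $\mathrm{SO}(V)(\mathbb Z_{17})$, the two lattices are locally isometric. In particular both are unimodular. The unitary group of $\mathbb Q\otimes M$ is the split group $\mathrm O_3$.

Let $S$ be the integral closure of $R$ in a number field. An isometry $S\otimes M\to S\otimes M'$ sends $1$ to an element $f\in S\otimes M'$ with $f^*f=1$. Conversely, such an $f$ generates $S\otimes M'$, since $f'=f(f^*f')$, and so it defines an isometry. Replacing $f$ by $-f$ if necessary, we may assume that $\det f=1$. The condition $f\in S\otimes M'$ then means that $f\in X(S)$.

Thus $M$ and $M'$ are isometric over $S$ if and only if $X(S)\neq\emptyset$. By Example \ref{components}, this holds for $\mathbb Q(\varepsilon)$ and $\mathbb Q(\sqrt5)$, and fails for $\mathbb Q$.
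\end{example}

\end{document}
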